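# A short proof of Tao's decomposition theorem for the radial cubic Schrödinger equation in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tao proved that a radial solution of the focusing cubic Schrödinger equation on $\mathbb R^3$ that stays bounded in $H^1$ is the sum of a free wave, a smooth function with symbol-type decay, and an error tending to zero in $\dot H^1$. We give a short, self-contained proof, based on one non-stationary phase estimate and one numerical recursion. A further integration by parts removes the loss $\delta>0$ from Tao's decay exponent.

## 1. Introduction

Let $u\in C([0,\infty);H^1(\mathbb R^3))$ be a radial solution, in the sense of Duhamel's formula, of
$$
iu_t+\Delta u=F(u):=-|u|^2u,\qquad \sup_{t\ge0}\|u(t)\|_{H^1}\le E. \tag{1}
$$
Write $\langle x\rangle=1+|x|$.

**Theorem 1** (Tao [1, Theorem 1.3]). *As $t\to\infty$, $e^{-it\Delta}u(t)$ converges weakly in $H^1$ to some $u_+$. There is a radial function $u_b$, with $\|u_b(t)\|_{H^1}\le 2E$, such that*
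$$
\lim_{t\to\infty}\|u(t)-e^{it\Delta}u_+-u_b(t)\|_{\dot H^1}=0
$$
*and, for all $t\ge0$, $x\in\mathbb R^3$, integers $j\ge0$ and $\delta>0$,*
$$
|\nabla^ju_b(t,x)|\le C(E,j,\delta)\,\langle x\rangle^{-3/2-j+\delta}. \tag{2}
$$

The function $v=u-e^{it\Delta}u_+$ is Tao's weakly bound component $u_{\rm wb}$. In [1], $u_b$ depends on $\delta$ and on an upper bound $J$ for $j$. Here one function serves for all $j$ and $\delta$. We also prove the endpoint case.

**Theorem 2.** *Theorem 1 holds with $\delta=0$.*

### Previous work

The only proof of Tao's theorem that I know is the original one [1, §§3, 5–8]. The closest later results are the following.

- In dimensions $d\ge5$, Tao [2] obtained a compact attractor in $H^1$ for radial solutions. The argument needs the stronger dispersion available there.
- Soffer and Stewart [3] proved a one-dimensional analogue of Theorem 1 for time-dependent potentials of size $O(\langle x\rangle^{-\sigma})$, $\sigma>2$, also with a small loss in the weights. They describe their higher-derivative argument as technically simpler than Tao's. It uses a free channel wave operator, propagation estimates, and incoming, outgoing and low-frequency projections at each spatial scale.
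- Liu and Soffer [4] treat general radial interactions on $\mathbb R^3$ by propagation observables, assuming that the data also lie in a weighted $L^2$ space. Their theorem has an error in $H^1$ and gives $L^2$ bounds for $(x\cdot\nabla)^k$ of the weakly localized part. The cubic equation is a borderline case for these bounds, which scale like the endpoint of (2).

### What is new

The main contribution is the proof of Theorem 1 in §§2–5. It estimates a single family of numbers: the asymptotic $L^2$ norm of $v$ at frequency $N$ outside the ball of radius $R$. These numbers satisfy a closed linear recursion, which gives smoothness and decay together. The nonlinearity is never differentiated.

| In [1] | Here |
|---|---|
| Incoming, outgoing and smooth components with five families of estimates (Proposition 6.1) | One non-stationary phase bound (Lemma 3) |
| Endpoint Strichartz estimates, an $L^4_tL^\infty_x$ estimate, Kato smoothing | Not needed |
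| Fractional Leibniz rule, scaled Sobolev spaces, Poincaré inequalities | The pointwise bound (12) |
| Separate arguments for exterior energy decay, interior regularity and exterior regularity | The recursion (11) |
| Construction of $u_b$ annulus by annulus | Nearest point in a convex set |

The only outside facts used are Plancherel's theorem, the Sobolev and Rellich embeddings, and the dispersive bound $\|e^{it\Delta}g\|_\infty\lesssim |t|^{-3/2}\|g\|_1$.

To my knowledge, Theorem 2 is new for general radial solutions of (1). It is proved in §6, which is not needed for Theorem 1. As in [1], the error is controlled only in $\dot H^1$.

Several ideas are borrowed. Estimating outgoing waves from the future and incoming waves from the past is the strategy of [1] and goes back to Enss [5]. Conical frequency cutoffs are a standard form of that method. Frequency recursions combined with an incoming/outgoing decomposition were used for almost periodic mass-critical solutions by Killip, Tao and Visan [6]. Estimate (10) has an analogue in [7, Proposition 3.1]. The attractor viewpoint in §5 follows [2].

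## 2. Preliminaries

Implicit constants may depend on $E$, on fixed cutoff functions, and on the exponents $j,k,m,M,\delta$. They depend on nothing else. Put
$$
\|f\|_{\ge R}=\|f\|_{L^2(|x|\ge R)},\qquad D=-i\nabla .
$$
Fix a smooth radial function $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $N\in2^{\mathbb Z}$, set
$$
P_{\le N}=\chi(D/N),\qquad P_{>N}=1-P_{\le N},\qquad P_N=P_{\le N}-P_{\le N/2}.
$$

**The radial bound.** For radial $f\in C_c^\infty$, integrating $f'$ and $(|f|^2)'$ over $[r,\infty)$ gives
$$
|f(r)|^2\le \frac1r\int_r^\infty|f'|^2\sigma^2\,d\sigma,\qquad
|f(r)|^2\le \frac2{r^2}\int_r^\infty|ff'|\,\sigma^2\,d\sigma .
$$
By density, every radial $f\in H^1$ satisfies
$$
|f(x)|^2\lesssim W(|x|)\,\|f\|_{H^1}^2,\qquad W(r):=\min(r^{-1},r^{-2}). \tag{3}
$$
As a function on $\mathbb R^3$, $W$ belongs to $L^2\cap L^{5/3}$. It is also decreasing, so for $\rho>0$,
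$$
\|Wh\|_{\ge\rho}\le W(\rho)\|h\|_{\ge\rho},\qquad \|Wh\|_1\lesssim\|h\|_2. \tag{4}
$$
Free waves tend to zero in these two weighted norms:
$$
\lim_{t\to\infty}\big(\|We^{it\Delta}g\|_{\ge\rho}+\|We^{it\Delta}g\|_1\big)=0\qquad(g\in L^2). \tag{5}
$$
Indeed, by (4) we may assume that $g$ is Schwartz. The sum is at most $\|W\|_2\|e^{it\Delta}g\|_\infty+\|W\|_{5/3}\|e^{it\Delta}g\|_{5/2}$, which tends to zero by the dispersive bound and interpolation with $L^2$.

**The radiation.** By Sobolev embedding, $F(u(t))$ is bounded and continuous in $L^1\cap L^2$. For Schwartz $\phi$,
$$
\Big|\frac d{dt}\big(e^{-it\Delta}u(t),\phi\big)_{L^2}\Big|
=\big|\big(F(u(t)),e^{it\Delta}\phi\big)_{L^2}\big|\lesssim t^{-3/2}\|\phi\|_1,
$$
which is integrable at infinity. Since $e^{-it\Delta}u(t)$ is bounded in $H^1$, it converges weakly in $H^1$ to a radial $u_+$ with $\|u_+\|_{H^1}\le E$.

Thus $v=u-e^{it\Delta}u_+$ is radial, $\|v(t)\|_{H^1}\le2E$, and $e^{-it\Delta}v(t)\rightharpoonup0$. Duhamel's formula on $[0,t]$ and on $[t,t+S]$ gives
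$$
v(t)=e^{it\Delta}v(0)-i\int_{-t}^0e^{-is\Delta}F(u(t+s))\,ds, \tag{6}
$$
$$
v(t)=\lim_{S\to\infty}\ i\int_0^Se^{-is\Delta}F(u(t+s))\,ds\qquad\text{weakly in }L^2. \tag{7}
$$

## 3. The linear estimate

Given $N>0$, $R\ge0$ and a unit vector $\omega$, put
$$
H^\pm=\{x:\ |x|\ge R,\ \pm x\cdot\omega\ge0\},\qquad
\rho(s)=\tfrac18\big(N^{-1}+R+N|s|\big).
$$
The lemma expresses the following fact: a wave that starts in $H^\pm$ with frequency near $N\omega$ stays outside the ball of radius $\rho(s)$ for $\pm s\ge0$.

**Lemma 3.** *Let $\varphi\in C_c^\infty$ be supported where $\frac12\le|\xi|\le2$ and $\big|\xi/|\xi|-\omega\big|\le\frac12$. For $\pm s\ge0$, $M\ge0$ and $g\in L^2$,*
$$
\|\varphi(D/N)e^{-is\Delta}g\|_{L^2(H^\pm)}
\lesssim\|g\|_{\ge\rho(s)}+N^{3/2}\big(N\rho(s)\big)^{-M}\|g\|_{L^1(|y|<\rho(s))}. \tag{8}
$$

*Proof.* The scaling $(x,s,R)\mapsto(Nx,N^2s,NR)$ reduces the claim to $N=1$. Plancherel's theorem handles the part of $g$ in $|y|\ge\rho(s)$. For the remaining part we use the kernel
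$$
K(x,y)=(2\pi)^{-3}\int e^{i\Phi(\xi)}\varphi(\xi)\,d\xi,\qquad \Phi=(x-y)\cdot\xi+s|\xi|^2 .
$$
Let $x\in H^\pm$, $|y|<\rho(s)$ and $L=1+|x|+|s|$. Then $|y|<\rho(s)\le L/8$.

For $\xi\in\operatorname{supp}\varphi$, put $b=2s\xi$, so that $|b|\ge|s|$. Since $s\,x\cdot\omega\ge0$, the support condition gives $x\cdot b\ge-\frac12|x||b|$. Hence
$$
|x+b|^2\ge|x|^2-|x||b|+|b|^2\ge\tfrac14(|x|+|b|)^2\ge\tfrac14(L-1)^2 .
$$
If $L\ge2$, it follows that $|\nabla\Phi|=|x+b-y|\ge L/8$. All derivatives of $\Phi/L$ are uniformly bounded on $\operatorname{supp}\varphi$. Repeated integration by parts therefore gives
$$
|K(x,y)|\lesssim L^{-M-2}\lesssim\rho(s)^{-M}\langle x\rangle^{-2}.
$$
For $L\le2$ this bound is trivial. Since $\langle x\rangle^{-2}\in L^2(\mathbb R^3)$, (8) follows. ∎

## 4. The recursion

For $N\in2^{\mathbb Z}$ and $R\ge0$, define
$$
a(N,R)=\limsup_{t\to\infty}\|P_Nv(t)\|_{\ge R},\qquad
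A(N,R)=\limsup_{t\to\infty}\|P_{>N}v(t)\|_{\ge R}.
$$
Both are $O(1)$ and nonincreasing in $R$. Since $\|P_{>N'}v(t)\|_2\lesssim1/N'$ uniformly in $t$, we have
$$
A(N,R)\le\sum_{N'>N}a(N',R). \tag{9}
$$

**Proposition 4.** *For all $N\in2^{\mathbb Z}$, $R\ge0$ and $M\ge0$,*
$$
\sup_{t\ge0}\|P_Nv(t)\|_2\lesssim\|P_Nv(0)\|_2+N^{-3/2}, \tag{10}
$$
$$
a(N,R)\lesssim (N\langle R\rangle)^{-1/2}A\big(\tfrac N{16},\tfrac R8\big)
+N^{-1/2}\langle NR\rangle^{-M}A\big(\tfrac N{16},0\big). \tag{11}
$$

*Proof.* **Step 1: discard the low frequencies.** Write $u=u_{\rm lo}+h$, where $u_{\rm lo}=P_{\le N/16}u$. The Fourier transform of the cubic expression $F(u_{\rm lo})$ is supported in $|\xi|\le3N/8$. At frequencies $|\xi|\ge N/2$ we may therefore replace $F(u)$ by
$$
G=F(u)-F(u_{\rm lo}).
$$
Both $u$ and $u_{\rm lo}$ are radial and bounded in $H^1$, so (3) gives
$$
|G|\lesssim\big(|u|^2+|u_{\rm lo}|^2\big)|h|\lesssim W|h|. \tag{12}
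$$

**Step 2: choose the time direction.** A smooth partition of unity on the sphere gives a fixed finite decomposition
$$
P_N=\sum_\ell Q_\ell,\qquad Q_\ell=\varphi_\ell(D/N),\qquad \|Q_\ell g\|_2\le\|P_Ng\|_2,
$$
where each $\varphi_\ell$ satisfies the hypothesis of Lemma 3 for some $\omega_\ell$. The corresponding sets $H_\ell^+$ and $H_\ell^-$ cover $\{|x|\ge R\}$. We estimate $Q_\ell v(t)$ by (7) on $H_\ell^+$ and by (6) on $H_\ell^-$. By weak lower semicontinuity of the norm,
$$
\|P_Nv(t)\|_{\ge R}\le\varepsilon(t)+I_t[G], \tag{13}
$$
where $\varepsilon(t)=\sum_\ell\|Q_\ell e^{it\Delta}v(0)\|_{L^2(H_\ell^-)}$ and
$$
\begin{aligned}
I_t[g]={}&\sum_\ell\sup_{S>0}\Big\|\int_0^SQ_\ell e^{-is\Delta}g(t+s)\,ds\Big\|_{L^2(H_\ell^+)}\\
&+\sum_\ell\Big\|\int_{-t}^0Q_\ell e^{-is\Delta}g(t+s)\,ds\Big\|_{L^2(H_\ell^-)} .
\end{aligned}
$$

We have $\varepsilon(t)\lesssim\|P_Nv(0)\|_2$. Lemma 3 with $s=-t$ and exponent $2$, followed by Cauchy–Schwarz, also gives
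$$
\varepsilon(t)\lesssim\|v(0)\|_{\ge\rho(t)}+(N\rho(t))^{-1/2}\|v(0)\|_2\longrightarrow0\qquad(t\to\infty).
$$
Put $\kappa(s)=N^{3/2}(N\rho(s))^{-M-2}$. By Minkowski's inequality and Lemma 3,
$$
I_t[g]\lesssim\int_{-t}^\infty\Big(\|g(t+s)\|_{\ge\rho(s)}+\kappa(s)\|g(t+s)\|_1\Big)\,ds. \tag{14}
$$

**Step 3: integrate.** For $g=G$, (12) and (4) bound the integrand in (14) by a constant times
$$
\big(W(\rho(s))+\kappa(s)\big)\,\|h(t+s)\|_2 .
$$
Using $W(r)\le r^{-3/2}$ and $W(r)\le r^{-2}$, we find
$$
\int_{\mathbb R}W(\rho(s))\,ds=\frac{16}N\int_{\langle NR\rangle/(8N)}^\infty W(r)\,dr
\lesssim\min\big(N^{-1/2},\langle NR\rangle^{-1}\big)\lesssim(N\langle R\rangle)^{-1/2}. \tag{15}
$$
Since $8N\rho(s)=\langle NR\rangle+N^2|s|$, we also have
$$
\int_{\mathbb R}\kappa(s)\,ds\lesssim N^{-1/2}\langle NR\rangle^{-M}. \tag{16}
$$
Taking $R=0$ and using $\sup_t\|h(t)\|_2\lesssim N^{-1}$ proves (10).

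To prove (11), write
$$
h(t)=P_{>N/16}v(t)+e^{it\Delta}P_{>N/16}u_+ .
$$
Fix $s$ and let $t\to\infty$. By (5), the free wave contributes nothing in the limit. By (12), (4) and $\rho(s)\ge R/8$,
$$
\begin{aligned}
\limsup_{t\to\infty}\|G(t+s)\|_{\ge\rho(s)}&\lesssim W(\rho(s))\,A\big(\tfrac N{16},\tfrac R8\big),\\
\limsup_{t\to\infty}\|G(t+s)\|_1&\lesssim A\big(\tfrac N{16},0\big).
\end{aligned}
$$
The integrand in (14) has an integrable majorant independent of $t$, so the reverse Fatou lemma applies. Combining it with (13), (15) and (16) gives (11). ∎

**Corollary 5.** *For all $k\ge0$ and $\delta>0$,*
$$
a(N,R)\lesssim\langle R\rangle^\delta\,\big(1+N\langle R\rangle\big)^{-k}. \tag{17}
$$

*Proof.* Put $\lambda=N\langle R\rangle$. We show by induction on $m=0,1,2,\dots$ that, for all $N$ and $R$,
$$
a(N,R)+A(N,R)\lesssim\langle R\rangle^{1/2}\lambda^{-m/2}. \tag{18}
$$
The case $m=0$ holds because $a,A\lesssim1$.

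Assume (18) for $m$. Together with $A\lesssim1$, it gives $A(N/16,0)\lesssim\langle N\rangle^{-m/2}$. Apply (11) with $M=m/2$, and note that
$$
\langle NR\rangle\langle N\rangle\ge1+\lambda,\qquad N^{-1/2}=\langle R\rangle^{1/2}\lambda^{-1/2}.
$$
Both terms on the right of (11) are then $O(\langle R\rangle^{1/2}\lambda^{-(m+1)/2})$. Summing the geometric series in (9) gives the same bound for $A$. This proves (18).

We may assume $\delta\le\frac12$. If $\lambda\le1$, then (17) follows from $a\lesssim1$. If $\lambda\ge1$, then $a\lesssim a^{2\delta}\lesssim\langle R\rangle^\delta\lambda^{-m\delta}$, and we take $m\ge k/\delta$. ∎

## 5. Proof of Theorem 1

Let $t_n\to\infty$. After passing to a subsequence, $v(t_n)\rightharpoonup f$ in $H^1$. The limit $f$ is radial and satisfies
$$
\|f\|_{H^1}\le2E,\qquad \|P_Nf\|_{\ge R}\le a(N,R).
$$

**The convergence is strong in $\dot H^1$.** Fix $N$. By Rellich's theorem, $P_Nv(t_n)\to P_Nf$ in $L^2$ on every ball. Hence, for every $R$,
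$$
\limsup_{n\to\infty}\|P_N(v(t_n)-f)\|_2\le2a(N,R).
$$
The right side tends to zero as $R\to\infty$, by (17). Thus $P_Nv(t_n)\to P_Nf$ in $L^2$.

By (10) for $N\ge1$, and the $L^2$ bound on $v$ for $N<1$,
$$
\sum_NN^2\sup_{t\ge0}\|P_Nv(t)\|_2^2<\infty .
$$
Plancherel's theorem and dominated convergence now give
$$
\|v(t_n)-f\|_{\dot H^1}^2\lesssim\sum_NN^2\|P_N(v(t_n)-f)\|_2^2\longrightarrow0 .
$$

**The limit satisfies the symbol bounds.** Since $P_N=P_{\le2N}P_N$, there is a fixed tensor-valued Schwartz function $\psi_j$ such that
$$
\nabla^jP_Nf(x)=N^{3+j}\int\psi_j(N(x-y))\,P_Nf(y)\,dy .
$$
Split the integral at $|y|=|x|/2$. Cauchy–Schwarz and (17) give
$$
\begin{aligned}
|\nabla^jP_Nf(x)|
&\lesssim N^{3/2+j}\Big(a\big(N,\tfrac{|x|}2\big)+\langle Nx\rangle^{-k}a(N,0)\Big)\\
&\lesssim N^{3/2+j}\,\langle x\rangle^\delta\,\big(1+N\langle x\rangle\big)^{-k}.
\end{aligned}
$$
Take $k=j+2$ and sum over $N\in2^{\mathbb Z}$. The series $f=\sum_NP_Nf$ converges locally uniformly with all its derivatives, and
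$$
|\nabla^jf(x)|\le C(E,j,\delta)\,\langle x\rangle^{-3/2-j+\delta}\qquad(j\ge0,\ \delta>0). \tag{19}
$$

**Definition of $u_b$.** Let $\mathcal K$ be the set of smooth radial functions that satisfy (19) and have $H^1$ norm at most $2E$. It is a nonempty convex subset of the Hilbert space $\dot H^1=\{f\in L^6:\nabla f\in L^2\}$. It is closed, by the Arzelà–Ascoli theorem and Fatou's lemma.

We have shown that every sequence $t_n\to\infty$ has a subsequence along which $v(t_n)$ converges in $\dot H^1$ to an element of $\mathcal K$. Therefore
$$
\operatorname{dist}_{\dot H^1}(v(t),\mathcal K)\to0\qquad(t\to\infty).
$$
Let $u_b(t)$ be the point of $\mathcal K$ nearest to $v(t)$. It has all the required properties. It is also continuous in $t$ with values in $\dot H^1$, because the nearest-point map is Lipschitz. ∎

## 6. The endpoint: proof of Theorem 2

The loss $\delta$ comes from the factor $N^{-1/2}$ in the last term of (11). We remove it by using the equation once more. With $\lambda=N\langle R\rangle$, we claim that for every $M\ge0$,
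$$
a(N,R)\lesssim\lambda^{-1/2}A\big(\tfrac N{16},\tfrac R8\big)+\lambda^{-M}. \tag{20}
$$
Given (20), induction and (9) yield $a+A\lesssim\lambda^{-m/2}$ for every $m$. Then (17) holds with $\delta=0$, and §5 applies unchanged with $\delta=0$.

If $N\ge1$, then $\langle R\rangle\le\lambda$ and (20) follows from (18). If $N<1$ and $NR<1$, then $\lambda<2$ and (20) follows from $a\lesssim1$. So assume $N<1\le NR$. In this case $\lambda$, $NR$ and $\langle NR\rangle$ are comparable.

Keep the notation of Proposition 4 and put $\zeta(x)=\chi(16x/R)$. Equation (1) gives
$$
G=g_0+N^{-1}\operatorname{div}g_1+(i\partial_t+\Delta)(\zeta u),
$$
where
$$
g_0=(1-\zeta)G+u\,\Delta\zeta-\zeta F(u_{\rm lo}),\qquad g_1=-2Nu\,\nabla\zeta .
$$
Since $\zeta$ is supported in $|x|\le R/8<\rho(s)$, we have $g_0=G$, $g_1=0$ and $\zeta u=0$ on $|x|\ge\rho(s)$. By (12) and Cauchy–Schwarz, uniformly in time,
$$
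\|g_0\|_1\lesssim\|W\|_{\ge R/16}+\|\Delta\zeta\|_2+\|u_{\rm lo}\|_\infty
\lesssim R^{-1/2}+N^{3/2}\lesssim N^{1/2},
$$
$$
\|g_1\|_1\lesssim NR^{1/2}\le N^{1/2}\lambda^{1/2},\qquad \|\zeta u\|_1\lesssim R^{3/2}.
$$
Here $\|u_{\rm lo}\|_\infty\lesssim N^{3/2}$ follows from Cauchy–Schwarz on the Fourier side. Since $I_t$ is subadditive, we estimate the three terms of $G$ separately.

1. By (14)–(16) and the reverse Fatou lemma, exactly as in Step 3,
$$
\limsup_{t\to\infty}I_t[g_0]\lesssim\lambda^{-1/2}A\big(\tfrac N{16},\tfrac R8\big)+\lambda^{-M}.
$$

2. For $\nu=1,2,3$, the operator $N^{-1}\partial_\nu Q_\ell$ equals $\varphi(D/N)$ with $\varphi(\xi)=i\xi_\nu\varphi_\ell(\xi)$. Lemma 3 applies to this $\varphi$, so (16) gives
$$
I_t[N^{-1}\operatorname{div}g_1]\lesssim N^{-1/2}\lambda^{-M}\sup_{\tau\ge0}\|g_1(\tau)\|_1\lesssim\lambda^{1/2-M}.
$$

3. The last term gives an exact derivative:
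$$
Q_\ell e^{-is\Delta}\big[(i\partial_t+\Delta)(\zeta u)\big](t+s)
=i\,\partial_s\big[Q_\ell e^{-is\Delta}\big(\zeta u(t+s)\big)\big].
$$
This identity holds in $L^2$, because $u\in C_tH^1\cap C^1_tH^{-1}$ and $Q_\ell$ maps $H^{-1}$ to $L^2$. The integrals defining $I_t$ thus reduce to boundary terms at $s=0,S$ and at $s=-t,0$. Applying Lemma 3 to each of them gives
$$
I_t[(i\partial_t+\Delta)(\zeta u)]\lesssim N^{3/2}\lambda^{-M}R^{3/2}\le\lambda^{3/2-M}.
$$

Since $\varepsilon(t)\to0$, $\lambda\ge1$ and $M$ is arbitrary, (13) now yields (20). ∎
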